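\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[The Liouville equation: quantization of mass and growth]{The Liouville equation on surfaces of non-negative curvature: quantization of mass and growth by the volume ratio}
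\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, by their behavior at infinity, the solutions of $-\Delta_g u=e^u$ on a complete, non-compact, non-flat surface with non-negative curvature and asymptotic volume ratio $\theta$. No bound is imposed on the solution. A finite mass always lies in one of the intervals $(8\pi(j+\theta),8\pi(j+1))$, $j=0,1,\dots$, and these intervals are optimal. If $\theta>0$ and the curvature decays quadratically, the finite values taken by $\limsup u/\log r$ on solutions of infinite mass are exactly the numbers $N/\theta-2$, $N=1,2,\dots$, on every such surface. This is the Riemannian counterpart of the Euclidean theorem of Eremenko, Gui, Li, and Xu. It implies that solutions bounded from above have finite mass when $\theta<1/2$, and that this fails whenever $\theta>1/2$.
\end{abstract}

\maketitle

\section{Introduction}
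\label{sec:intro}

Let $(M,g)$ be a smooth, complete, connected, non-compact surface without boundary, with Gaussian curvature $K\geq0$. These assumptions are in force throughout the paper. We are interested in the classical solutions of the Liouville equation
\begin{equation}\label{eq:L}
-\Delta_g u=e^u\quad\text{in }M.
\end{equation}
The metric $\frac12e^ug$ has curvature $1+2Ke^{-u}$, so it is spherical wherever $g$ is flat. If $r$ is the distance from a fixed point $o\in M$, the \emph{mass} and the \emph{growth exponent} of a solution are
\[
m(u)\coloneqq\int_Me^u\,dV_g,\qquad k(u)\coloneqq\limsup_{r(x)\to+\infty}\frac{u(x)}{\log r(x)}.
\]

In the plane, Liouville's formula \cite{liou} writes $e^u=8|f'|^2(1+|f|^2)^{-2}$ with $f$ meromorphic. Chen \& Li \cite{cl} showed that the solutions of finite mass are the \emph{bubbles}, for which $f$ is a M\"obius map, $m=8\pi$ and $k=-4$. Eremenko, Gui, Li, \& Xu \cite{eglx} treated infinite mass by combining the formula with Nevanlinna theory. They described all solutions with $k<+\infty$ and found that, apart from the bubbles, $k$ is a non-negative integer. In particular, only the bubbles tend to $-\infty$. With a variable coefficient there is no such formula; see Cai, Lai, \& Zhang \cite{clz} for an upper bound on the growth of the mass in that case.

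On curved surfaces the attention has been on rigidity. Catino \& Monticelli \cite{cm} and Cai \& Lai \cite{cailai} proved that $M$ is the plane if it carries a solution of finite mass lying above $-4\log r$, up to a lower order term, and \cite{cailai} shows that $4$ cannot be increased. Ciraolo, Farina, \& Polvara \cite{cfp} removed the assumption on the mass by means of a $P$-function. The lower order term was then enlarged by Ou \cite{ou}, by Ciraolo, Farina, \& Gatti \cite{cfg}, and by Cai \cite{cai}; see also \cite{cmr} for the $n$-Laplacian. In \cite{cfg} this term depends on the volume of geodesic balls, which points to volume growth as the quantity that governs the classification.

These rigidity theorems single out the plane and its bubbles. They leave open what the solutions are when $M$ is not flat. We answer this question at the level of the behavior at infinity, and we find that the answer is dictated by the volume growth.

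\subsection{Main results}

Let $B_R$ be the geodesic ball of radius $R$ about $o$, let $V(R)$ be its volume, and let
\[
\theta\coloneqq\lim_{R\to+\infty}\frac{V(R)}{\pi R^2}
\]
be the asymptotic volume ratio. If $M$ is not flat, then $\theta\in[0,1)$. Our main result applies to every solution, provided that the curvature decays quadratically:
\begin{equation}\label{eq:decay}
K\leq C(1+r)^{-2}.
\end{equation}

\begin{theorem}\label{th:main}
Let $(M,g)$ be non-flat and satisfy \eqref{eq:decay}. For every solution $u$ of \eqref{eq:L}, exactly one of the following holds.
\begin{enumerate}[leftmargin=*,label=$(\roman*)$]
\item The mass is finite and $u/\log r\to-m(u)/(2\pi\theta)$, the limit being $-\infty$ if $\theta=0$.
\item We have $\theta>0$ and there is an integer $N\geq1$ such that
\[
k(u)=\frac N\theta-2\quad\text{and}\quad\int_{B_R}e^u\,dV_g=R^{\frac{N}{2\theta}+o(1)}\quad\text{as }R\to+\infty.
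\]
\item We have $k(u)=+\infty$, and $R^{-A}\int_{B_R}e^u\,dV_g\to+\infty$ for every $A$.
\end{enumerate}
Conversely, if $\theta>0$, then every integer $N\geq1$ occurs in $(ii)$ for some solution on $M$.
\end{theorem}

Formally setting $\theta=1$ gives the exponents of \cite{eglx} and one more, corresponding to $N=1$. The solutions with $N=1$ carry their mass along a single ray. They do not exist in the plane, and they appear as soon as there is some curvature. They are responsible for the following threshold.

\begin{corollary}\label{cor:half}
Let $(M,g)$ be non-flat and satisfy \eqref{eq:decay}. If $\theta<1/2$, every solution of \eqref{eq:L} which is bounded from above has finite mass. If $\theta>1/2$, there is a solution of infinite mass which tends to $-\infty$ at infinity.
\end{corollary}

Our second theorem describes the finite masses. It does not require \eqref{eq:decay}.

\begin{theorem}\label{th:mass}
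Let $(M,g)$ be non-flat.
\begin{enumerate}[leftmargin=*]
\item\label{it:gap} Every solution of \eqref{eq:L} with finite mass satisfies
\begin{equation}\label{eq:bands}
8\pi(j+\theta)<m(u)<8\pi(j+1)\quad\text{for some integer }j\geq0.
\end{equation}
\item\label{it:ex} Every $m\in(8\pi\theta,8\pi)$ is the mass of a solution, which is unique if $m\leq4\pi(1+\theta)$.
\end{enumerate}
\end{theorem}

The inequality $m\geq8\pi\theta$ underlies the rigidity theorem of \cite{cailai}. By \eqref{eq:bands}, it reflects only the first of infinitely many gaps, and each gap is a rigidity statement. For instance, a solution whose mass is a multiple of $8\pi$ forces $M$ to be flat, whatever its decay.

Both theorems are optimal, as we show in Section~\ref{sec:ex}. For each $\theta\in[0,1)$, every mass allowed by \eqref{eq:bands} occurs on some surface with ratio $\theta$, and uniqueness can fail for every $m\in(4\pi(1+\theta),8\pi)$. Theorem~\ref{th:main} is false without \eqref{eq:decay}. Altogether, the finite growth exponents that occur on surfaces satisfying \eqref{eq:decay}, with a given ratio $\theta\in(0,1)$, form exactly the set
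\[
\bigcup_{j\geq0}\Bigl(-\frac{4(j+1)}{\theta},\,-4-\frac{4j}{\theta}\Bigr)\ \cup\ \Bigl\{\frac N\theta-2:N\geq1\Bigr\}.
\]

On model surfaces such as the paraboloid or the cigar we can list all the solutions that are bounded from above.

\begin{corollary}\label{cor:model}
Let $(M,g)$ be non-flat and rotationally symmetric about $o$. The solutions of finite mass are radial, and the mass maps them bijectively onto $(8\pi\theta,8\pi)$. If $\theta<1/2$, they are the only solutions bounded from above.
\end{corollary}

In a conformal coordinate $g=h|dz|^2$, equation \eqref{eq:L} becomes
\begin{equation}\label{eq:P}
-\Delta u=he^u\eqqcolon\nu\quad\text{in }\C.
\end{equation}
The integer $N$ comes from a result on \eqref{eq:P} in which the sign of the curvature plays no role. We write $D_R\coloneqq\{|z|<R\}$, $A_R\coloneqq\{R/2\leq|z|\leq2R\}$ and $\mu(R)\coloneqq\int_{D_R}\nu$.

\begin{theorem}\label{th:plane}
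Let $h\in C^1(\C)$ be positive, with $|z|\,|\nabla\log h|$ bounded, and let $u\in C^2(\C)$ solve \eqref{eq:P}. Then either $\mu$ is bounded, or $\log\mu(R)/\log R\to+\infty$, or there are an integer $N\geq1$ and $c\in\C\setminus\{0\}$ such that, as $R\to+\infty$,
\begin{equation}\label{eq:profile}
R^{-N/2}u(Rz)\to-\bigl|\re\bigl(cz^{N/2}\bigr)\bigr|\quad\text{in }W^{1,p}_{\mathrm{loc}}(\C)\text{ for every }p\in[1,2).
\end{equation}
In the last case, $\mu(R)\sim2N|c|R^{N/2}$ and $\liminf_{R\to+\infty}R^{2-N}\max_{A_R}\nu>0$.
\end{theorem}

We call a solution satisfying \eqref{eq:profile} a solution of \emph{type} $N$.

We end with the origin of the tools. Our substitute for Liouville's formula is the Schwarzian of $u$, in its Euclidean form and in the Riemannian form of Osgood \& Stowe \cite{os}. It is not holomorphic, but it is quadratic in $u$, whereas its $\bar\partial$-derivative is only linear. A similar balance is used by Sandier \& Serfaty \cite{ss} for Ginzburg--Landau vortices, and subharmonic blow-downs of meromorphic functions with few critical points are studied by Eremenko \cite{erem}. The gaps \eqref{eq:bands} follow from the classical bound of holonomy by curvature. They are a smooth analogue of the constraints of Mondello \& Panov \cite{mp} on the angles of spherical cone metrics. Point \eqref{it:ex} of Theorem~\ref{th:mass} and the symmetry in Corollary~\ref{cor:model} adapt known arguments. Existence follows McOwen \cite{mcowen} and Troyanov \cite{troy}, uniqueness is in the spirit of Luo \& Tian \cite{lt} and Berndtsson \cite{bern} (see Lin \cite{lin} for radial weights), and the moving planes are used as in Chen \& Li \cite{cl2}.

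\subsection{Structure of the paper}

Section~\ref{sec:prel} fixes the conformal setting and the basic estimates. Theorems~\ref{th:mass} and~\ref{th:plane} are proved in Sections~\ref{sec:mass} and~\ref{sec:plane}. Section~\ref{sec:upper} bounds the solutions of type $N$ from above and Section~\ref{sec:exist} constructs them. Theorem~\ref{th:main} and the corollaries are deduced in Section~\ref{sec:proof}, and the examples are in Section~\ref{sec:ex}.

\section{Preliminary facts}
\label{sec:prel}

Integrals over subsets of $\C$ are taken with respect to the Lebesgue measure, unless another measure is shown. For an integrable continuous function $\rho$ we set
\[
L[\rho](z)\coloneqq\frac1{2\pi}\int_\C\log\frac{1+|w|}{|z-w|}\,\rho(w),\quad\text{so that}\quad-\Delta L[\rho]=\rho.
\]

\begin{lemma}\label{lem:pot}
Let $\rho\geq0$ be continuous, with $\int_\C\rho=2\pi b<+\infty$.
\begin{enumerate}[leftmargin=*]
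\item We have $L[\rho]\geq-b\log(1+|z|)$.
\item As $R\to+\infty$, we have $L[\rho]=\ell_R+L_R+O(1)$ in $A_R$. Here $\ell_R=-(b+o(1))\log R$ is a constant, $L_R\geq0$, and $\fint_{A_R}e^{pL_R}=O(1)$ for each $p$. If $\fint_{A_R}\rho^2=O(R^{-4})$, then $L_R=O(1)$.
\item If $|z|^2\rho$ is bounded, then $\int_\C|z-w|^{-1}\rho(w)\leq C(1+|z|)^{-1}$, and $z\,\partial_zL[\rho]\to-b/2$ as $z\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) follows from $|z-w|\leq(1+|z|)(1+|w|)$. For (2), take
\[
\ell_R=\frac1{2\pi}\int_{D_{R/4}}\log\frac{1+|w|}{R}\,\rho(w),\qquad L_R(z)=\frac1{2\pi}\int_{D_{4R}\setminus D_{R/4}}\log\frac{6R}{|z-w|}\,\rho(w).
\]
Dominated convergence gives the behavior of $\ell_R$. The integral of $\rho$ outside $D_{R/4}$ tends to zero, so Jensen's inequality bounds the average of $e^{pL_R}$. The last claim is the Cauchy--Schwarz inequality. For (3), the disc $|w-z|<|z|/2$ contributes at most $C(\int_{|w|>|z|/2}\rho)^{1/2}=o(1)$ to $|z|\int|z-w|^{-1}\rho$, and dominated convergence applies outside it.
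\end{proof}

Suppose that $M$ is not flat. By the theorems of Cohn-Vossen \cite{cv}, Huber \cite{huber,huber2} and Hartman \cite{hart}, $(M,g)$ is isometric to $(\C,h|dz|^2)$, with $o=0$, and $\kappa\coloneqq Kh$ satisfies
\begin{equation}\label{eq:normal}
\log h=c_0+L[2\kappa],\qquad\int_\C\kappa=2\pi(1-\theta),
\end{equation}
for a constant $c_0$. We put $a\coloneqq\partial_z\log h$, so that $a_{\bar z}=-\kappa/2$.

\begin{lemma}\label{lem:decay}
If \eqref{eq:decay} holds, then $|z|^2\kappa$ is bounded and, as $z\to\infty$,
\[
za\to\theta-1,\qquad h=|z|^{2\theta-2+o(1)},\qquad r=|z|^{\theta+o(1)}.
\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:pot} with $\rho=2\kappa$. If $R\leq|z|\leq2R$, any curve from $0$ to $z$ crosses $D_R\setminus D_{R/2}$. Hence $r(z)^2\geq C^{-1}R^2e^{\ell_R}$ and $\kappa(z)\leq CR^{-2}e^{L_R(z)}$. This yields first $\fint_{A_R}\kappa^2=O(R^{-4})$, then $L_R=O(1)$, and then the bound on $|z|^2\kappa$. The claims on $a$ and $h$ and the lower bound on $r$ follow. The upper bound on $r$ is obtained by integrating $\sqrt h$ along a ray.
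\end{proof}

We measure functions on discs by the subadditive quantity
\[
[f]_R\coloneqq\frac1R\int_{D_R}|f|^{1/2},\quad\text{and we set}\quad E(R)\coloneqq[u_z^2]_R=\frac1R\int_{D_R}|u_z|.
\]

\begin{lemma}\label{lem:est}
Let $u$ solve \eqref{eq:P}, where $h\geq C^{-1}(1+|z|)^{-C}$. For $R>0$ and $p\in[1,2)$,
\begin{equation}\label{eq:E}
\mu(R)+R^{1-\frac2p}\|\nabla u\|_{L^p(D_R)}+[u_{zz}]_R^2\leq CE(2R),\qquad E(R)\leq C\fint_{D_{2R}}|u|,
\end{equation}
with constants depending only on $p$. For $R\geq2$,
\begin{equation}\label{eq:size}
\fint_{D_R}u_+\leq C\log R+\log(1+\mu(R)),\qquad\fint_{D_R}|u|\leq2\fint_{D_R}u_++|u(0)|+\int_0^R\frac{\mu(t)}{2\pi t}\,dt.
\end{equation}
If $\mu$ is bounded, then $u-L[\nu]$ is constant.
\end{lemma}

\begin{proof}
For \eqref{eq:E} we may take $R=1$, by scaling. Testing the equation with a cut-off function bounds $\mu(3/2)$ both by $CE(2)$ and by $C\int_{D_2}|u|$. In $D_{3/2}$, write $u$ as the logarithmic potential of $\nu\mathbf 1_{D_{3/2}}$ plus a harmonic function, to which interior estimates apply. The potential is bounded in $W^{1,p}(D_2)$ by $C\mu(3/2)$. Its Hessian obeys the same bound in weak $L^1$ by the Calder\'on--Zygmund theorem, hence in $L^{1/2}(D_1)$. This proves \eqref{eq:E}.

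The first part of \eqref{eq:size} follows from $\fint u_+\leq\log(1+\fint e^u)$. The second holds because the mean of $u$ on $\partial D_R$ is $u(0)-\int_0^R\mu(t)(2\pi t)^{-1}dt$. If $\mu$ is bounded, the positive part of the harmonic function $u-L[\nu]$ has average $O(\log R)$ on $D_R$, so this function is constant.
\end{proof}

As in \cite{cfp,cfg}, let $v\coloneqq e^{-u/2}$ and consider the $P$-function
\[
P\coloneqq\frac1v\Bigl(\frac4h|v_z|^2+\frac12\Bigr),\quad\text{which satisfies}\quad4v_{z\bar z}=hP.
\]
The Euclidean and Riemannian Schwarzians of $u$ are $T\coloneqq u_z^2-2u_{zz}$ and $S\coloneqq T+2au_z$. From $u_{z\bar z}=-\nu/4$ and $\nu_z=(a+u_z)\nu$ one finds
\begin{equation}\label{eq:T}
T_{\bar z}=\tfrac12a\nu,
\end{equation}
which holds weakly if $h$ is only $C^1$, and, for smooth $h$,
\begin{equation}\label{eq:S}
S_{\bar z}=-\kappa u_z,\qquad v_{zz}=av_z+\tfrac14Sv,\qquad P_z=h^{-1}Sv_{\bar z}.
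\end{equation}

Finally, the Cauchy transform $\mathcal Cf(z)\coloneqq\frac1\pi\int(z-w)^{-1}f(w)$ solves $\partial_{\bar z}\mathcal Cf=f$. If $\Gamma$ is a bi-Lipschitz image of a segment, then $\int_\Gamma|z-w|^{-1}|dz|\leq C\log(2+1/\dist(w,\Gamma))$, and this function of $w$ is locally in $L^3$. Hence, for $\Gamma$ and the support of $f$ in a fixed disc,
\begin{equation}\label{eq:trace}
\int_\Gamma|\mathcal Cf|\,|dz|\leq C\|f\|_{L^{3/2}},
\end{equation}
where $C$ depends only on the disc and on the bi-Lipschitz constant.

\section{Solutions of finite mass}
\label{sec:mass}

\begin{proof}[Proof of Theorem~\ref{th:mass}, point \eqref{it:gap}]
The function $\varphi\coloneqq\frac12\log(\nu/2)$ solves $-\Delta\varphi=e^{2\varphi}+\kappa$. Consider the one-form with values in the imaginary quaternions
\[
\omega\coloneqq\tfrac12\bigl(e^\varphi dx\,\mathbf i+e^\varphi dy\,\mathbf j+(\varphi_xdy-\varphi_ydx)\,\mathbf k\bigr).
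\]
In its curvature the components along $\mathbf i$ and $\mathbf j$ cancel, and
\begin{equation}\label{eq:curv}
d\omega+\omega\wedge\omega=\tfrac12(\Delta\varphi+e^{2\varphi})\,\mathbf k\,dx\wedge dy=-\tfrac12\kappa\,\mathbf k\,dx\wedge dy.
\end{equation}
Write $\omega=\omega_tdt+\omega_\vartheta d\vartheta$ in polar coordinates. Define a unit quaternion $\Phi(t,\vartheta)$ by $\Phi(0,0)=1$, by $\partial_t\Phi=\Phi\omega_t$ for $\vartheta=0$, and by $\partial_\vartheta\Phi=\Phi\omega_\vartheta$. The function $Z\coloneqq(\partial_t\Phi-\Phi\omega_t)\Phi^{-1}$ vanishes for $\vartheta=0$, and \eqref{eq:curv} gives $\partial_\vartheta Z=-\frac12t\kappa\,\mathbf n$, where $\mathbf n\coloneqq\Phi\mathbf k\Phi^{-1}$. Therefore the holonomy $H(t)\coloneqq\Phi(t,2\pi)\Phi(t,0)^{-1}$ satisfies
\[
H(0)=1,\qquad H'H^{-1}=Z(t,2\pi)=-\frac t2\int_0^{2\pi}\kappa\,\mathbf n\,d\vartheta.
\]
Since $|\partial_\vartheta\mathbf n|=te^\varphi>0$, the unit vector $\mathbf n$ is not constant on any arc. Thus $|H'|\leq\frac t2\int_0^{2\pi}\kappa\,d\vartheta$, with strict inequality whenever $\kappa\not\equiv0$ on $\partial D_t$. As $M$ is not flat, the curve $H$ in $\Sph^3$ has total length $\ell<\frac12\int_\C\kappa=\pi(1-\theta)$. In particular, $\arccos(\re H(t))\leq\ell$ for all $t$.

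Since $e^{2\varphi}$ is integrable, $\int_0^{2\pi}te^\varphi d\vartheta\to0$ along a sequence $t\to+\infty$. Moreover $|\omega_\vartheta-\frac12t\varphi_t\mathbf k|=\frac12te^\varphi$. By Duhamel's formula, along this sequence
\[
\Phi(t,0)^{-1}\Phi(t,2\pi)=\exp\Bigl(\frac{\mathbf k}2\int_0^{2\pi}t\varphi_t\,d\vartheta\Bigr)+o(1)=\exp\Bigl(-\mathbf k\Bigl(\frac m4+\pi(1-\theta)\Bigr)\Bigr)+o(1).
\]
The left-hand side is conjugate to $H(t)$, so it has the same real part. We conclude that
\[
\dist\Bigl(\frac m4+\pi(1-\theta),\,2\pi\Z\Bigr)\leq\ell<\pi(1-\theta).
\]
Since $m>0$, this is \eqref{eq:bands}.
\end{proof}

For $m>8\pi\theta$ we set $\alpha\coloneqq\frac m{4\pi}-\theta>0$. If $u$ has mass $m$, then $\log\nu-L[\nu+2\kappa]$ is constant by \eqref{eq:normal} and Lemma~\ref{lem:est}. Lemma~\ref{lem:pot} gives, for every $p\geq1$,
\begin{equation}\label{eq:nu}
\nu\geq C^{-1}(1+|z|)^{-2-2\alpha},\qquad\Bigl(\fint_{A_R}\nu^p\Bigr)^{1/p}\leq R^{-2-2\alpha+o(1)}.
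\end{equation}
A second application, with $\rho=\nu$, gives
\begin{equation}\label{eq:asym}
u=-\Bigl(\frac m{2\pi}+o(1)\Bigr)\log|z|\quad\text{as }z\to\infty.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:mass}, point \eqref{it:ex}]
Let $\varsigma\coloneqq\pi^{-1}(1+|z|^2)^{-2}$, which we also regard as the round probability measure on $\Sph^2=\C\cup\{\infty\}$. Let $u_0\coloneqq-\frac m{4\pi}\log(1+|z|^2)$, so that $-\Delta u_0=m\varsigma$. On the space $\mathcal H$ of functions $f\in H^1(\Sph^2)$ with $\int f\,d\varsigma=0$, consider
\begin{equation}\label{eq:J}
J(f)\coloneqq\frac12\int_\C|\nabla f|^2-m\log\int_\C he^{u_0+f}.
\end{equation}
The condition $8\pi\theta<m<8\pi$ allows us to choose conjugate exponents $p,p'$ with $\frac m{8\pi}<\frac1{p'}<\min\{1,\alpha\}$. By Lemma~\ref{lem:pot},
\[
\int_{A_R}(he^{u_0}/\varsigma)^p\,d\varsigma\leq R^{2p(1-\alpha)-2+o(1)},
\]
so $he^{u_0}/\varsigma\in L^p(\Sph^2)$. We combine H\"older's inequality with Moser's inequality \cite{moser}, namely $\log\int e^fd\varsigma\leq\frac1{16\pi}\int|\nabla f|^2+C$ on $\mathcal H$, and get
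\[
J(f)\geq\Bigl(\frac12-\frac{mp'}{16\pi}\Bigr)\int_\C|\nabla f|^2-C.
\]
Hence $J$ is coercive. It is smooth, and its gradient is the identity minus a compact map. So $J$ has a minimizer. For every critical point $f$, adding a suitable constant to $u_0+f$ gives a solution of mass $m$.

Every solution $u$ of mass $m$ arises in this way. Indeed, $\nu/\varsigma\in L^p(\Sph^2)$ by \eqref{eq:nu}, so $-\Delta f=\nu-m\varsigma$ has a bounded solution $f\in\mathcal H$. The harmonic function $u-u_0-f$ is constant by \eqref{eq:asym}.

Now let $m\leq4\pi(1+\theta)$, that is, $\alpha\leq1$. We claim that every critical point is a non-degenerate local minimum. This amounts to $\lambda>1$, where $\lambda$ is the first positive eigenvalue of $-\Delta\psi=\lambda\nu\psi$ in $H^1(\Sph^2)$. A corresponding eigenfunction $\psi$ is bounded and $\int\nu\psi=0$, so
\[
\psi_z=-\frac\lambda{4\pi}\int_\C\frac{\nu\psi(w)}{z-w}=-\frac\lambda{4\pi z}\int_\C\frac{w\,\nu\psi(w)}{z-w}.
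\]
Splitting the last integral dyadically and using \eqref{eq:nu} with $p=3$, we obtain, for large $|z|$,
\begin{equation}\label{eq:gradpsi}
|\nabla\psi|\leq C|z|^{-2}+|z|^{-1-2\alpha+o(1)}.
\end{equation}
Set $X\coloneqq\psi_{\bar z}/\nu$. By \eqref{eq:nu}, \eqref{eq:gradpsi} and $\alpha\leq1$, the function $\nu|X|^2$ is bounded. The eigenvalue equation reads $X_z+X(\log\nu)_z=-\lambda\psi/4$. Differentiating it in $\bar z$ gives
\[
(\nu X_{\bar z})_z=\tfrac14\bigl((1-\lambda)\nu+2\kappa\bigr)\nu X.
\]
We test this with $\chi^2\overline X$, where $\chi$ has compact support, and use Young's inequality:
\[
\frac14\int_\C\chi^2\bigl((1-\lambda)\nu+2\kappa\bigr)\nu|X|^2\leq\int_\C|\chi_z|^2\nu|X|^2\leq C\int_\C|\nabla\chi|^2.
\]
The right-hand side tends to zero along logarithmic cut-offs $\chi\to1$. If $\lambda\leq1$, then $\nabla\psi$ vanishes on the open set $\{\kappa>0\}$, and so does $\psi$, by its equation. This contradicts unique continuation and proves the claim.

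The orbits of the negative gradient flow of $J$ are bounded, and each one accumulates at a critical point. By the claim, every critical point attracts a neighborhood of itself. The basins of attraction thus partition the connected space $\mathcal H$ into open sets, so there is only one critical point.
\end{proof}

\section{Quantization of the growth}
\label{sec:plane}

In this section $h$ and $u$ are as in Theorem~\ref{th:plane}. We first show that $u_z^2$ is close to a function with at most one simple pole.

\begin{lemma}\label{lem:approx}
For every $R>0$ there is a function $\phi_R$, with $z\phi_R$ holomorphic in $D_R$, such that
\begin{equation}\label{eq:approx}
[u_z^2-\phi_R]_R\leq CE(2R)^{1/2},
\end{equation}
where $C$ depends only on $\sup|z|\,|\nabla\log h|$.
\end{lemma}

\begin{proof}
Let $e_R\coloneqq\mathcal C(\frac12za\nu\mathbf 1_{D_R})$ and $\phi_R\coloneqq T-e_R/z$. By \eqref{eq:T}, $z\phi_R$ is holomorphic in $D_R$. Since $za$ is bounded, $\int_{D_R}|e_R|\leq CR\mu(R)$, and the Cauchy--Schwarz inequality gives $[e_R/z]_R\leq C\mu(R)^{1/2}$. As $u_z^2-\phi_R=2u_{zz}+e_R/z$, the claim follows from \eqref{eq:E}.
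\end{proof}

If $G=z\phi$ is holomorphic in $D_R$, then $[\phi]_t=t^{1/2}\int_{D_1}|G(tw)|^{1/2}|w|^{-1/2}$ for $t\leq R$. The subharmonicity of $|G|^{1/2}$ and Hardy's convexity theorem show that
\begin{equation}\label{eq:hardy}
[\phi]_t\leq\Bigl(\frac tR\Bigr)^{1/2}[\phi]_R,\qquad[\phi]_{R/2}^2\leq[\phi]_{R/4}[\phi]_R,\qquad\sup_{D_{R/2}}|z\phi|\leq\frac CR[\phi]_R^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
\emph{Step 1: $E$ is bounded or grows at least like a power.} From \eqref{eq:approx}, \eqref{eq:hardy} and $E(R)\leq2E(2R)$ we get
\[
E(R/64)\leq\tfrac18E(R)+CE(2R)^{1/2}\leq\tfrac12E(2R)+C_1.
\]
In other words, $E(128t)-2C_1\geq2(E(t)-2C_1)$ for all $t>0$. So either $E\leq2C_1$ everywhere, or $E(R)\geq C^{-1}R^{1/7}$ for large $R$. In the first case $\mu$ is bounded, by \eqref{eq:E}. Lemma~\ref{lem:est} also gives
\begin{equation}\label{eq:Emu}
E(R)\leq C(1+\mu(2R))\log R\quad\text{for }R\geq2,
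\end{equation}
so in the second case $\mu$ is unbounded. We record for later use that
\begin{equation}\label{eq:unif}
\text{the finite masses are bounded by a constant depending only on }h.
\end{equation}
From now on we are in the second case.

\smallskip
\emph{Step 2: $\mu$ grows faster than every power, or $E$ has polynomial growth.} Let $E_j\coloneqq E(2^j)$ and $d_j\coloneqq E_j/E_{j-1}\geq1/2$. If $d_jd_{j+1}\to+\infty$, then $\log E(R)/\log R\to+\infty$, and the same holds for $\mu$ by \eqref{eq:Emu}. Otherwise, there is $A$ such that $d_j,d_{j+1}\leq A$ for infinitely many $j$.

Suppose that $j$ is large and $d_j,d_{j+1}\leq2A$. By \eqref{eq:approx}, the numbers $[\phi_{2^j}]_{2^i}$ and $E_i$ differ by at most $CE_j^{1/2}$ for $i=j-2,j-1,j$. The second inequality in \eqref{eq:hardy} then gives $E_{j-2}\geq(1-CE_j^{-1/2})E_{j-1}^2/E_j$, and hence
\[
d_{j-1}\leq(1+C_2E_j^{-1/2})\,d_j,
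\]
with $C_2$ independent of $j$. By Step 1, $\prod_{j\geq j_0}(1+C_2E_j^{-1/2})\leq2$ for $j_0$ large. Descending induction from the indices with $d_j,d_{j+1}\leq A$ shows that $d_j\leq2A$ for all $j\geq j_0$. Thus $\rho\coloneqq\limsup\log E(R)/\log R$ is positive and finite.

\smallskip
\emph{Step 3: the leading term of $u_z^2$.} Fix $\beta\in(\rho/2,\rho)$ with $2\beta\notin\Z$, and let $R$ run through the powers of $2$. By \eqref{eq:approx}, $[u_z^2-\phi_R]_R\leq CR^\beta$, and so $[\phi_{2R}-\phi_R]_R\leq CR^\beta$. Write $\phi_R=\sum_{n\geq1}c_n(R)z^{n-2}$. By \eqref{eq:hardy} and Cauchy's estimates,
\[
|c_n(2R)-c_n(R)|\leq C2^nR^{2\beta-n}.
\]
Set $c_n\coloneqq\lim c_n(R)$ if $n>2\beta$, and $c_n\coloneqq0$ if $n<2\beta$. In both cases, summing a geometric series gives $|c_n(R)-c_n|\leq C2^nR^{2\beta-n}$. Since $[\phi_R]_R\leq R^{\rho+o(1)}$, Cauchy's estimates also give $c_n=0$ for $n>2\rho$. So $\phi\coloneqq\sum c_nz^{n-2}$ is a finite sum, and
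\begin{equation}\label{eq:phi}
|z(\phi_R-\phi)|\leq CR^{2\beta-1}\quad\text{in }D_{R/4}.
\end{equation}
It follows that $[u_z^2-\phi]_t\leq Ct^\beta$ for all $t\geq1$. As $\beta<\rho$, the function $\phi$ is not zero. If $N$ is the largest index with $c_N\neq0$, then $N>2\beta$ and
\begin{equation}\label{eq:lead}
[u_z^2-c_Nz^{N-2}]_t=o(t^{N/2})\quad\text{as }t\to+\infty.
\end{equation}

\smallskip
\emph{Step 4: \eqref{eq:lead} implies \eqref{eq:profile}, with $(Nc/4)^2=c_N$.} By \eqref{eq:lead} and Lemma~\ref{lem:est}, $E(R)$, $\mu(R)$ and $\fint_{D_R}|u|$ are $O(R^{N/2})$, while $\fint_{D_R}u_+=O(\log R)$. The subharmonic functions $-R^{-N/2}u(Rz)$ are bounded in $L^1_{\mathrm{loc}}$, hence precompact in $W^{1,p}_{\mathrm{loc}}$ for $p<2$. Any limit $U$ is subharmonic and satisfies
\[
U\geq0,\qquad\fint_{D_t}U\leq Ct^{N/2}\ \text{ for all }t>0,\qquad U_z^2=c_Nz^{N-2}\ \text{ a.e.}
\]
In particular $\nabla U\in L^3_{\mathrm{loc}}$, so $U$ is continuous and $U(0)=0$.

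The rays $\{\re(cz^{N/2})=0\}$ cut the plane into $N$ sectors. A branch of $x+iy=cz^{N/2}$ maps each of them onto $\{x>0\}$. In this coordinate $U_y=0$ and $|U_x|=1$ a.e. So $U$ is a convex non-negative function of $x$, which tends to zero as $x\to0$ and has slope $\pm1$. This forces $U=x$, and \eqref{eq:profile} is proved. The measure $\Delta U$ gives mass $2N|c|$ to $D_1$ and no mass to $\partial D_1$, whence $\mu(R)\sim2N|c|R^{N/2}$.

\smallskip
\emph{Step 5: the lower bound for $\max\nu$.} Let $z_0$ maximize $\dist(z,\partial A_R)^2\nu(z)$ over $A_R$, and let $\lambda^2\coloneqq\nu(z_0)$. The maximum is at least $C^{-1}(\mu(3R/2)-\mu(R))$, which tends to $+\infty$. Hence, for large $R$, the disc of radius $2/\lambda$ about $z_0$ lies in $A_R$, and $\nu\leq4\lambda^2$ on it. Since $\log h$ has bounded oscillation in $A_R$, on this disc we have $|\Delta u|\leq4\lambda^2$ and $u\leq u(z_0)+C$. Harnack's inequality and $W^{2,2}$ estimates give $\fint_D|T|\leq C\lambda^2$, where $D$ is the concentric disc of radius $1/\lambda$.

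On the other hand, $T=\phi_{R'}+e_{R'}/z$, where $R'\in[8R,16R)$ is a power of $2$. By \eqref{eq:phi}, $|\phi_{R'}|\geq C^{-1}R^{N-2}$ in $A_R$. By Fubini's theorem, $\fint_D|e_{R'}|\leq C\lambda\mu(R')$. Therefore
\[
R^{N-2}\leq C\bigl(\lambda^2+\lambda R^{N/2-1}\bigr),
\]
which gives $\lambda^2\geq C^{-1}R^{N-2}$.
\end{proof}

\section{An upper bound through two $P$-functions}
\label{sec:upper}

The convergence \eqref{eq:profile} does not see thin, tall peaks of $u$. We exclude them by means of the $P$-functions of two metrics conformal to $g$.

\begin{proposition}\label{prop:upper}
Let $M$ be non-flat and satisfy \eqref{eq:decay}. If $u$ is a solution of type $N$, then $e^u\leq|z|^{N-2\theta+o(1)}$ as $z\to\infty$.
\end{proposition}

\begin{proof}
After a linear change of $z$ we have $c=2$, that is, $c_N=N^2/4$. The plane is covered by $N$ closed sectors, each of which corresponds to $\{\im\xi\geq0\}$ under a branch of $\xi=\pm z^{N/2}$. We work in one of them. Fix $t\geq10$, let $s=R^{N/2}\to+\infty$, and pull all functions back to the simply connected region
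\[
G\coloneqq\{s/4<|\xi|<4ts,\ -\pi/4<\arg\xi<5\pi/4\}.
\]
Derivatives are still taken with respect to $z$. The terms $o(\cdot)$ and $O(\cdot)$ may depend on $t$.

\smallskip
\emph{Step 1: a coordinate adapted to $S$.} Rescale $z$ by $R$, so that $S$ and $\kappa$ are multiplied by $R^2$, and consider a fixed large annulus $\Omega$. There $\kappa$ is bounded and tends to zero in $L^1$, while $\|u_z\|_{L^{7/4}}=O(s)$. Thus $\|\kappa u_z\|_{L^{3/2}(\Omega)}=o(s)$. By \eqref{eq:S}, the function $\psi\coloneqq S+\mathcal C(\kappa u_z\mathbf 1_\Omega)$ is holomorphic in $\Omega$. By \eqref{eq:E} and \eqref{eq:lead}, $s^{-2}\psi\to c_Nz^{N-2}$ in $L^{1/2}(\Omega)$, hence locally uniformly.

We return to the original scale. On $G$ we can write $\psi=\sigma^2$, with $\sigma=(1+o(1))\,d\xi/dz$. A suitable primitive $\zeta=x+iy$ of $\sigma\,dz$ is then a coordinate, with $\zeta=\xi+o(s)$. The words horizontal and vertical refer to $\zeta$. By \eqref{eq:trace},
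\begin{equation}\label{eq:Ssmall}
\int_\Gamma\frac{|S-\sigma^2|}{|\sigma|}\,|dz|=o(1),
\end{equation}
uniformly over the horizontal and vertical segments $\Gamma$ in $G$.

\smallskip
\emph{Step 2: the two $P$-functions.} If $F$ is holomorphic and has no zeros, then $u-\log|F|^2$ solves \eqref{eq:P} with weight $|F|^2h$. With $f\coloneqq F'/F$, its Riemannian Schwarzian is $S+2f'-f^2-2af$. We choose $F_\pm\coloneqq\sigma z^{1-\theta}e^{\pm\zeta}$. Then $f_\pm=\pm\sigma+b$, where $b\coloneqq\sigma'/\sigma+(1-\theta)/z=O(1/R)$, and the two Schwarzians are
\[
S_\pm=S-\sigma^2\mp2\sigma\Bigl(a+\frac{1-\theta}z\Bigr)+2b'-b^2-2ab.
\]
The last three terms are $O(R^{-2})$, and $R|\sigma|\to+\infty$. By \eqref{eq:Ssmall} and Lemma~\ref{lem:decay}, the function $\varepsilon\coloneqq(|S_+|+|S_-|)/|\sigma|$ therefore has integral $o(1)$ on the segments $\Gamma$.

Let $W\coloneqq|\sigma||z|^{1-\theta}$ and $\eta_\pm\coloneqq v_z+\frac12f_\pm v$. The $P$-functions of the two new solutions are $e^{\mp x}P_\pm$, where
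\[
P_\pm\coloneqq\frac1{Wv}\Bigl(\frac4h|\eta_\pm|^2+\frac12\Bigr).
\]
The last identity in \eqref{eq:S} gives $|dP_\pm\mp P_\pm dx|=2|S_\pm||\eta_\pm|/(Wh)$. Put $\Sigma\coloneqq P_++P_-$. Since $\eta_+-\eta_-=\sigma v$, we have $|\sigma|v|\eta_\pm|\leq2(|\eta_+|^2+|\eta_-|^2)\leq\frac12Wvh\Sigma$. Consequently, with $\tau\coloneqq P_+/\Sigma$,
\begin{equation}\label{eq:Ppm}
|dP_\pm\mp P_\pm dx|\leq\varepsilon\Sigma,\qquad|d\tau-2\tau(1-\tau)\,dx|\leq\varepsilon.
\end{equation}
For large $s$, this has two consequences.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item Along a vertical segment, $\log\Sigma$ and $\tau$ vary by $o(1)$.
\item If $\tau\in[\frac13,\frac23]$ at a point $q$, then $\Sigma\geq\frac16\Sigma(q)$ on any horizontal segment through $q$.
\end{enumerate}
Point (a) is immediate from \eqref{eq:Ppm}. For (b), when $x$ increases from $q$, the function $\tau$ stays above $1/4$. Hence $d\log P_+\geq-4\varepsilon|dz|$, and $P_+\geq\frac12P_+(q)$. When $x$ decreases, the same argument applies to $P_-$.

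\smallskip
\emph{Step 3: iteration over scales.} We have $|\eta_+|^2+|\eta_-|^2=2|v_z+\frac12bv|^2+\frac12|\sigma|^2v^2$ and $b=o(|\sigma|)$. So, for large $s$, the function $\Sigma$ is comparable to
\[
Q\coloneqq\frac{|z|^{\theta-N/2}}{v}\Bigl(\frac{|v_z|^2+|z|^{N-2}v^2}{h}+1\Bigr),
\]
with constants depending only on $N$. Note that $Q$ does not depend on $s$ or $t$. Let $I(s)$ be its minimum on $\{\im\xi=s,\ |\re\xi|\leq s\}$, attained at $q_s$. The vertical segment going up from $q_s$ meets $\{\im\xi=ts\}$ at a point where $|\re\xi|\leq2s$. By (a), $I(ts)\leq C_NI(s)$ for all $s\geq s_0(t)$, where $C_N\geq1$ depends only on $N$. Iterating, we get $\limsup\log I(s)/\log s\leq\log C_N/\log t$. Since $t$ is arbitrary,
\begin{equation}\label{eq:I}
I(s)\leq s^{o(1)}.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Take $t=10$ and a point $q$ with $|\xi|=s$ and $\im\xi\geq0$. If $\nu\leq200|\sigma|^2$ at $q$, the desired bound on $e^u=\nu/h$ follows from Lemma~\ref{lem:decay}. Suppose that $\nu>200|\sigma|^2$ at $q$. The two numbers $(WvP_\pm)^{1/2}$ are at least $1/\sqrt2$, and they differ by at most $2|\sigma|v/\sqrt h=2|\sigma|/\sqrt\nu$. Hence $\tau(q)\in[\frac25,\frac35]$.

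Move up vertically from $q$ and from $q_s$ to the level $y=3s$, and join the two endpoints horizontally. By (a) and (b), $Q(q)\leq CQ(q_s)=CI(s)$. Since $e^{u/2}=1/v\leq|z|^{N/2-\theta}Q$, the conclusion follows from \eqref{eq:I}.
\end{proof}

\section{Construction of solutions of every type}
\label{sec:exist}

In this section $M$ is non-flat and satisfies \eqref{eq:decay}. In the plane, a solution is recovered from its Schwarzian by solving a linear system. On $M$ we turn this procedure into a fixed point problem for $S$.

\begin{proposition}\label{prop:exist}
Prescribe arbitrarily the value and the gradient of $u$ at a point $z_0$.
\begin{enumerate}[leftmargin=*]
\item For all $N\geq2$ and $c\neq0$, there is a solution with these data satisfying \eqref{eq:profile}.
\item There is a solution with these data which has finite mass or is of type $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
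In case (1), let $\phi\coloneqq(Nc/4)^2z^{N-2}$ and $l\coloneqq N-2$. In case (2), let $N\coloneqq1$, $\phi\coloneqq0$ and $l\coloneqq0$. Define
\[
\mathcal K(z,w)\coloneqq\frac1{\pi(z-w)}\ \text{ if }|w|\leq1,\qquad\mathcal K(z,w)\coloneqq\frac{(z/w)^l}{\pi(z-w)}\ \text{ if }|w|>1.
\]
This differs from the Cauchy kernel by a polynomial in $z$.

For $n>|z_0|$, let $\chi_n\in C_c^\infty(D_{2n})$ satisfy $0\leq\chi_n\leq1$, with $\chi_n=1$ in $D_n$. For $s\in[0,1]$, let $\tilde\kappa\coloneqq s\chi_n\kappa$, $\log\tilde h\coloneqq c_0+L[2\tilde\kappa]$ and $\tilde a\coloneqq\partial_z\log\tilde h$. By Lemmas~\ref{lem:pot} and~\ref{lem:decay}, uniformly in $n$ and $s$,
\[
\tilde\kappa\leq C(1+|z|)^{-2},\qquad|\tilde a|\leq C(1+|z|)^{-1},\qquad|\log\tilde h(0)|\leq C.
\]

\smallskip
\emph{Step 1: the fixed point problem.} Given $S\in C(\overline{D_{2n}};\C)$, consider the linear system
\begin{equation}\label{eq:sys}
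dv=2\re(\eta\,dz),\quad d\eta=\bigl(\tilde a\eta+\tfrac14Sv\bigr)dz+\tfrac14\tilde hP\,d\bar z,\quad dP=2\re\bigl(\tilde h^{-1}S\bar\eta\,dz\bigr)
\end{equation}
for $Y=(v,\eta,P)\in\R\times\C\times\R$. We abbreviate it as $dY=\mathcal AY$. The data determine $v=e^{-u/2}$ and $\eta=v_z$ at $z_0$, and we fix $P(z_0)$ by requiring
\begin{equation}\label{eq:lor}
vP-4|\eta|^2/\tilde h=1/2.
\end{equation}
Define $Y$ by integrating \eqref{eq:sys} along the rays issuing from $z_0$. The left-hand side of \eqref{eq:lor} is a first integral, so \eqref{eq:lor} holds everywhere. In particular $0<1/v\leq2P$. We set
\[
\mathcal F_s(S)(z)\coloneqq\phi(z)+\int_\C\mathcal K(z,w)\,\frac{2\tilde\kappa\eta}{v}(w).
\]
The map $(s,S)\mapsto\mathcal F_s(S)$ is continuous, and it sends bounded sets to bounded sets of H\"older continuous functions. So it is compact. Moreover, $\mathcal F_0$ is constant.

\smallskip
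\emph{Step 2: fixed points give solutions.} If $S=\mathcal F_s(S)$, this formula extends $S$, and then $Y$, to $\C$. Both are smooth, because $Y$ is as regular as $S$ and the Cauchy transform gains one derivative. Also $S_{\bar z}=2\tilde\kappa\eta/v$.

We cross-differentiate \eqref{eq:sys}. Up to constant factors, the three components of $(d\mathcal A-\mathcal A\wedge\mathcal A)Y$ are
\[
0,\qquad S_{\bar z}v-2\tilde\kappa\eta,\qquad\tilde h^{-1}\im(S_{\bar z}\bar\eta),
\]
and they all vanish. In polar coordinates $(t,\vartheta)$ about $z_0$, the vector $Z\coloneqq\partial_\vartheta Y-\mathcal A_\vartheta Y$ therefore solves $\partial_tZ=\mathcal A_tZ$, and it vanishes at $t=0$. Thus $Z=0$, and \eqref{eq:sys} holds in all directions. Together with \eqref{eq:lor}, this says that $u\coloneqq-2\log v$ solves $-\Delta u=\tilde he^u$ in $\C$, with Riemannian Schwarzian $S$.

\smallskip
\emph{Step 3: a priori bounds.} For a fixed point, let $\Lambda\coloneqq\sup_{t\geq1}t^{-N/2}E(t)$. We first check that $\Lambda$ is finite; in this paragraph the constants may depend on the fixed point. Let $\gamma\coloneqq(1+|z|)^{N/2-1}$. Since $\tilde\kappa$ has compact support, $|S|\leq C\gamma^2$. By \eqref{eq:sys}, the function $\mathcal N\coloneqq\gamma v+|\eta|+\tilde hP/\gamma$ satisfies $|\nabla\mathcal N|\leq C\gamma\mathcal N$. Since $1/v\leq2P$, this gives $|u|\leq C(1+|z|)^{N/2}$, and $\Lambda<+\infty$ by \eqref{eq:E}.

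From now on the constants do not depend on $n$, on $s$, or on the fixed point. Decompose $\C$ into $D_1$, labelled by $\varrho=1$, and the annuli $D_\varrho\setminus D_{\varrho/2}$, $\varrho=2,4,\dots$. The integral of $|2\tilde\kappa\eta/v|=\tilde\kappa|u_z|$ over the piece labelled by $\varrho$ is at most $C\Lambda\varrho^{N/2-1}$. Hence, for $t\geq1$,
\[
\int_{D_t}|S-\phi|\leq C\Lambda\sum_\varrho\varrho^{N/2-1}\,t\Bigl(\frac t\varrho\Bigr)^l\min\Bigl\{1,\frac t\varrho\Bigr\}\leq C\Lambda t^{N-\delta}.
\]
Here $\delta=1/2$ if $N\geq2$ and $\delta=0$ if $N=1$, and we bounded the minimum by $(t/\varrho)^\delta$. Now $u_z^2=S+2u_{zz}-2\tilde au_z$. By \eqref{eq:E} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:apriori}
[u_z^2-\phi]_t\leq C\Lambda^{1/2}t^{(N-\delta)/2}\quad\text{for }t\geq1.
\end{equation}
In particular $\Lambda\leq C+C\Lambda^{1/2}$, so that $\Lambda\leq C$.

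By \eqref{eq:E}, $u_z$ is now bounded in $L^{3/2}_{\mathrm{loc}}$. In a given disc $D_t$, the pieces with $\varrho>4t$ contribute a bounded amount to $S$. By \eqref{eq:trace}, the integral of $|S|$ along the segments of $D_t$ is then bounded. Gronwall's lemma shows that $Y$ is locally bounded, and so are $1/v$, $u$, $\nabla u$ and finally $S$.

\smallskip
\emph{Step 4: conclusion.} By the Leray--Schauder theorem, $\mathcal F_1$ has a fixed point for each $n$. As $n\to+\infty$ we have $\tilde h\to h$ locally uniformly. By Step 3 and elliptic estimates, a subsequence of the corresponding solutions converges in $C^1_{\mathrm{loc}}$ to a solution of \eqref{eq:P}, which has the prescribed data and satisfies \eqref{eq:apriori}. If $N\geq2$, this gives \eqref{eq:lead}, hence \eqref{eq:profile}. If $N=1$, it gives $\mu(R)=O(R^{1/2})$, and we apply Theorem~\ref{th:plane}.
\end{proof}

In the plane, point (2) produces the bubbles. On a curved surface a bubble placed far away cannot be in equilibrium, and this produces type $1$.

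\begin{proposition}\label{prop:one}
There is a solution of type $1$.
\end{proposition}

\begin{proof}
Suppose not. By Proposition~\ref{prop:exist}, there are points $z_j\to\infty$ and solutions $u_j$ of finite mass with $|z_j|^2h(z_j)e^{u_j(z_j)}\to+\infty$. Their masses are bounded, by \eqref{eq:unif}. The functions $\hat u_j(z)\coloneqq u_j(z_jz)+\log(|z_j|^2h(z_j))$ solve \eqref{eq:P} with weights $h(z_jz)/h(z_j)$. By Lemma~\ref{lem:decay}, these weights converge to $|z|^{2\theta-2}$ in $C^1_{\mathrm{loc}}(\C\setminus\{0\})$. Moreover $\hat u_j(1)\to+\infty$.

By Theorem 3 of Brezis \& Merle \cite{bm}, a sequence of solutions with bounded non-negative weights and bounded $\int e^u$ which blows up at an interior point has a subsequence that concentrates at finitely many points, with mass at least $4\pi$ at each, and tends to $-\infty$ locally uniformly elsewhere. We apply this on an exhaustion of $\C\setminus\{0\}$. Along a subsequence, $-\Delta\hat u_j$ converges in $\C$ to a finite sum $\sum m_i\delta_{w_i}$, and tends to zero locally uniformly away from the points $w_i$ and the origin. Here $m_i>0$, one of the $w_i$ equals $1$, and one of them may be $0$. By the last claim of Lemma~\ref{lem:est},
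\[
\partial_z\hat u_j\to-\frac1{4\pi}\sum_i\frac{m_i}{z-w_i}
\]
locally uniformly on the same set.

Let $w_1$ have maximal modulus, and integrate \eqref{eq:T} over a small disc about $w_1$. On its boundary, $\oint u_{zz}\,dz=-\oint u_{z\bar z}\,d\bar z\to0$ for $u=\hat u_j$. So Stokes' theorem and the residue theorem give, in the limit,
\[
\frac{m_1}{8\pi^2}\sum_{i\neq1}\frac{m_i}{w_1-w_i}=\frac{m_1}{2\pi}\,\frac{\theta-1}{w_1}.
\]
This is impossible, because $\re\frac{w_1}{w_1-w_i}>0$ for $i\neq1$, while $\theta<1$.
\end{proof}

\section{Proof of Theorem~\ref{th:main} and of the corollaries}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:decay}, Theorem~\ref{th:plane} applies and $\log r=(\theta+o(1))\log|z|$. If the mass is finite, \eqref{eq:asym} gives $(i)$.

Suppose that $\theta>0$ and that $u$ is of type $N$. The ball $B_R$ lies between two discs of radii $R^{1/\theta+o(1)}$, which gives the growth of the mass. Since $h=|z|^{2\theta-2+o(1)}$, the last claim of Theorem~\ref{th:plane} and Proposition~\ref{prop:upper} yield $\limsup u/\log|z|=N-2\theta$. Hence $(ii)$ holds.

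In the remaining cases, either $\mu$ grows faster than every power, or $\theta=0$ and $u$ is of type $N$. If $\theta=0$, then $B_R$ contains $D_{R^A}$ for every $A$ and all large $R$. In both cases the mass of $B_R$ grows faster than every power of $R$. As $V(R)\leq\pi R^2$, this forces $k(u)=+\infty$, and $(iii)$ holds.

The converse statement follows from Propositions~\ref{prop:exist} and~\ref{prop:one}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
If $\theta<1/2$, then $k(u)>0$ in cases $(ii)$ and $(iii)$. If $\theta>1/2$, a solution of type $1$ has $k(u)=1/\theta-2<0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
We can take $h$ radial, and then $t(\log h)'(t)=-\frac1\pi\int_{D_t}\kappa$. So $h$ is non-increasing, $h=|z|^{2\theta-2+o(1)}$, and Theorem~\ref{th:plane} applies. If $\theta<1/2$ and $u$ is bounded from above, then $\nu=o(1/|z|)$. This leaves only the alternative of finite mass.

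Let $u$ have finite mass. By \eqref{eq:asym}, $u$ is bounded from above and $\nu\leq C(1+|z|)^{-2-\alpha}$. For $\lambda\geq0$, let $z^\lambda$ be the reflection of $z$ in the boundary of $\Pi_\lambda\coloneqq\{\re z>\lambda\}$, and set $d_\lambda(z)\coloneqq u(z^\lambda)-u(z)$ in $\Pi_\lambda$. Since $u-L[\nu]$ is constant,
\[
d_\lambda(z)=\frac1{2\pi}\int_{\Pi_\lambda}\log\frac{|z-w^\lambda|}{|z-w|}\,\bigl(\nu(w^\lambda)-\nu(w)\bigr),
\]
and $d_\lambda$ is bounded. The logarithm is positive and at most $\log(1+2|w|/|z-w|)$, so it is bounded in $L^2(\nu)$ uniformly in $z$ and $\lambda$. The monotonicity of $h$ gives $\nu(w^\lambda)-\nu(w)\geq\nu(w)d_\lambda(w)$. Therefore
\[
\|(d_\lambda)_-\|_\infty\leq C\Bigl(\int_{\{d_\lambda<0\}}\nu\Bigr)^{1/2}\|(d_\lambda)_-\|_\infty.
\]
So $d_\lambda\geq0$ whenever the last integral is small, and in particular for large $\lambda$. If $\lambda>0$ and $d_\lambda\geq0$, then $d_\lambda>0$, because $h(w^\lambda)\not\equiv h(w)$. The integral is then small for all nearby values of $\lambda$. By continuity $d_0\geq0$. The direction was arbitrary, so $u$ is radial.

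For a radial solution, $y(t)\coloneqq-tu'(t)$ satisfies $y'=t\nu$, and
\[
\bigl(t^2\nu+\tfrac12y^2-2y\bigr)'=t^2\nu\,(\log h)'.
\]
The right-hand side is non-positive and not identically zero, and $y\to m/2\pi$. Hence $m<8\pi$, while $m>8\pi\theta$ by \eqref{eq:bands}.

Each such $m$ is attained, by Theorem~\ref{th:mass}. For uniqueness we repeat the proof of point \eqref{it:ex} of that theorem in the subspace of radial functions. A radial eigenfunction satisfies $|\psi'(t)|\leq Ct^{-1}\int_{\C\setminus D_t}\nu$. So the term $|z|^{-2}$ is absent from \eqref{eq:gradpsi}, and the restriction $\alpha\leq1$ is not needed.
\end{proof}

\section{Optimality of Theorems~\ref{th:main} and~\ref{th:mass}}
\label{sec:ex}

Two of the examples are built by choosing $\nu$ first. Let $\nu>0$ be smooth, and suppose that
\begin{equation}\label{eq:super}
2\kappa\coloneqq-\Delta\log\nu-\nu\geq0,\qquad\int_\C\kappa=2\pi(1-\theta),\qquad\theta\in[0,1).
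\end{equation}
With $h\coloneqq e^{L[2\kappa]}$, the metric $h|dz|^2$ is complete by Lemma~\ref{lem:pot}. It has $K\geq0$ and volume ratio $\theta$, and $u\coloneqq\log(\nu/h)$ solves \eqref{eq:L}.

\begin{example}[Every mass in \eqref{eq:bands} occurs]
Let $\theta\in[0,1)$ and let $m$ satisfy \eqref{eq:bands}. Then $\alpha=\frac m{4\pi}-\theta$ satisfies $\dist(\alpha,2\Z)>\theta$. Choose $\theta'$ strictly between these two numbers, and let $\epsilon\coloneqq(1-\theta')/3$.

By \cite{mp}, the sphere carries a metric of curvature $1$ with cone angles $2\pi\alpha_i$ at some points, provided that $2+\sum(\alpha_i-1)>0$ and that the vector $(\alpha_i-1)_i$ has $\ell^1$-distance greater than $1$ from the integer vectors with odd sum. This holds for $(\alpha_i)=(1-\epsilon,1-\epsilon,1-\epsilon,\alpha)$, since the distance is at least $\min\{1+\epsilon,\,3\epsilon+\dist(\alpha,2\Z)\}>1$. Put the last cone point at infinity and write the metric as $\frac12\nu_0|dz|^2$. Then
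\[
-\Delta\log\nu_0=\nu_0+4\pi\epsilon\sum_{i=1}^3\delta_{z_i},\qquad\int_\C\nu_0=4\pi(\theta'+\alpha)>m.
\]

Let $\mathcal M(s,t)\leq\min\{s,t\}$ be a smooth concave function, non-decreasing in each variable, with $\mathcal M_s+\mathcal M_t=1$, which equals $\min\{s,t\}$ for $|s-t|\geq1$. In the disc of small radius $\delta$ about $z_i$, replace $\log\nu_0$ by $\mathcal M(\log\nu_0,U_i)$, where $e^{U_i}=8\delta^2(\delta^2+|z-z_i|^2)^{-2}$ is a bubble. The new function equals $U_i$ near $z_i$ and $\log\nu_0$ near the boundary of the disc. We obtain a smooth $\nu_1$, with $-\Delta\log\nu_1\geq\nu_1$ by concavity, and with $\int\nu_1>m$ if $\delta$ is small.

The integral of $-\Delta\log\nu_1$ is $4\pi(1+\alpha)$, as for $\nu_0$. Hence $\nu\coloneqq m\nu_1/\int\nu_1$ satisfies \eqref{eq:super} with the given $\theta$, and it has mass $m$. Since $\kappa=O(|z|^{-2-2\alpha})$, the surface also satisfies \eqref{eq:decay}.
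\end{example}

\begin{example}[Uniqueness fails above $4\pi(1+\theta)$]
Let $\theta\in[0,1)$, $\beta\coloneqq(1+\theta)/2$ and $8\pi\beta<m<8\pi$. For $\epsilon>0$, the even weight
\[
h_\epsilon\coloneqq\bigl((|z-1|^2+\epsilon)(|z+1|^2+\epsilon)\bigr)^{\beta-1}
\]
defines a complete surface with $K>0$ and ratio $\theta$. The corresponding functionals $J_\epsilon$ in \eqref{eq:J} decrease to $J_0$ as $\epsilon\to0$. On the function $4\beta\min\{\log_+\frac1{|z-1|},\log\frac1\delta\}$, minus its mean, $J_0$ is at most $2\beta(8\pi\beta-m)\log\frac1\delta+C$. So $\min J_\epsilon\to-\infty$.

On even functions $f(z)=F(z^2)$, however, $J_0$ is bounded below. Indeed, since $\beta\geq1/2$ and $\alpha>1$, the images of the measures $h_0e^{u_0}$ and $\varsigma$ under $z\mapsto z^2$ have densities in $L^p(\Sph^2)$ for all $p<2$. Also $\int|\nabla f|^2=2\int|\nabla F|^2$. The inequalities of H\"older, Moser and Poincar\'e give
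\[
J_0(f)\geq\Bigl(\frac12-\frac{mp'}{32\pi}\Bigr)\|\nabla f\|_2^2-C\|\nabla f\|_2-C,
\]
and the first coefficient is positive for $p'$ close to $2$. For small $\epsilon$, a minimizer of $J_\epsilon$ is therefore not even. So $u(z)$ and $u(-z)$ are different solutions of mass $m$.
\end{example}

\begin{example}[Theorem~\ref{th:main} fails without \eqref{eq:decay}]
Let $j$ range over the integers $j\geq j_0$, with $j_0$ large. Let $b_j\coloneqq|1-2^{-j}z|^2$, let $\Omega_j$ be the disc $\{b_j<j^{-6}\}$, and set
\[
\nu_0\coloneqq\frac{\epsilon}{(1+|z|^2)^{1/2}}\prod_jb_j^{-2},\qquad\nu\coloneqq\frac{\epsilon}{(1+|z|^2)^{1/2}}\prod_j(b_j+\lambda_j^2)^{-2},
\]
where $8\lambda_j^2\coloneqq4^j\sup_{\Omega_j}b_j^2\nu_0$. Outside the discs $\nu_0$ decays faster than every power of $|z|$, and so does $b_j^2\nu_0$ on $\Omega_j$. Hence, if $\epsilon$ is small in terms of $j_0$, then $\lambda_j\leq2^{-j}$, and $\nu\leq\nu_0\leq2(1+|z|^2)^{-2}$ outside the discs. We have
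\[
-\Delta\log\nu=\frac2{(1+|z|^2)^2}+\sum_j\rho_j,\qquad\rho_j\coloneqq\frac{8\lambda_j^24^{-j}}{(b_j+\lambda_j^2)^2},\qquad\int_\C\rho_j=8\pi.
\]
On $\Omega_j$, the oscillation of $\log(b_j^2\nu_0)$ is at most $Cj^{-2}$, and $\sum_{i\neq j}\lambda_i^2/b_i\leq Cj4^{-j}$, with absolute constants. Thus $(1-Cj^{-2})\rho_j\leq\nu\leq\rho_j$ in $\Omega_j$, and $\int_{\Omega_j}\nu\geq8\pi-Cj^{-2}$. It follows that $\kappa\geq0$ and $0<\int2\kappa\leq2\pi+C/j_0<4\pi$. So \eqref{eq:super} holds with some $\theta\in(0,1)$.

The mass is infinite and $\mu(R)=O(\log R)$. By Lemma~\ref{lem:pot}, $B_R\subset D_{CR^{1/\theta}}$ for large $R$. Hence $\int_{B_R}e^u\,dV_g$ is unbounded and is $O(\log R)$, which none of the alternatives of Theorem~\ref{th:main} allows.
\end{example}

\end{document}
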